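\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Recognizing 4-dimensional infrasolvmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Hillman showed that the 4-dimensional infrasolvmanifolds are, up to homeomorphism, the closed 4-manifolds with Euler characteristic 0 whose fundamental groups have Hirsch-Plotkin radical of Hirsch length at least 3. He also gave three equivalent conditions on the group. This is Theorem 8.1 of \cite{Hi}, the first of the results singled out in the preface of that book as its strongest. We give a short proof of the whole theorem, as it stands in the 2022 revision. It is restated as Theorem 8 below.

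Most of the work lies in showing that the group is virtually poly-$Z$. In \cite{Hi} this is assembled from the theorem of Hillman and Linnell on elementary amenable groups \cite{HL92}, Strebel's theorem on subgroups of $PD_n$-groups \cite{St77}, Kropholler's finiteness theorem for solvable groups \cite{Kr86}, Bieri's theorem that solvable $PD_n$-groups are polycyclic \cite{Bi}, and the classification of $PD_2$-groups. The recent treatment of aspherical 4-manifolds in \cite{DH25} also rests on \cite{HL92}, \cite{Kr86} and \cite{Bi}. We need none of these results.

The main simplification is to work with a single homology group, $H_h(G;L)$, where $h$ is the Hirsch length of $G$ and $L$ has rank 1. For a suitable rational $L$ this group is a line. Poincar\'e duality then shows that the quotient of a $PD_n$-group by an elementary amenable normal subgroup of Hirsch length $n-1$ has two ends. When $L=\Z$ the transfer shows that an infinite locally finite factor in a series for $G$ would make the fundamental class infinitely divisible. The one remaining condition in the theorem is handled by a Mayer-Vietoris argument which descends through $PD_n$-groups to $n=1$, so that nothing need be known about $PD_2$-groups.

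In \S1 we list the results that we quote. In \S2 we prove the criterion for asphericity, by known arguments. The two simplifications just described occupy \S3 and \S4, and the theorem is deduced in \S5. No result of \cite{Hi} is used in the proofs. The passage from homotopy equivalence to homeomorphism is made by quoting topological rigidity, as it is in \cite{Hi}, and we do not claim to simplify that step.

\section{Notation and quoted results}

Manifolds are connected and topological. We write $\sqrt{G}$ for the largest locally nilpotent normal subgroup of $G$, and call $G$ \emph{restrained} if $F(2)$, the free group of rank 2, does not embed in it. The \emph{elementary amenable} groups form the smallest class which contains $\Z$ and the finite groups and is closed under extensions and directed unions. They are amenable, and hence restrained.

Let $\cS$ be the class of groups $G$ having a finite subnormal series in which each factor is infinite cyclic or locally finite. By the Schreier refinement theorem the number $h(G)$ of infinite cyclic factors is independent of the series. The class $\cS$ is closed under subgroups, quotients and extensions, and $h$ is monotone and additive. Choosing one element for each infinite cyclic factor gives a finitely generated subgroup with the same value of $h$. The \emph{Hirsch length} $h(G)$ of an elementary amenable group is the supremum of $h$ over its subgroups in $\cS$. (It is clear from Lemma 3 below that this agrees with the recursive definition in \cite{Hi}.)

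A \emph{$PD_n$-group} is a group $G$ of type $FP$ such that $H^i(G;\Z[G])$ is infinite cyclic for $i=n$ and is 0 otherwise. Then $H^i(G;W)\cong H_{n-i}(G;\Z^w\otimes W)$ for all modules $W$, where $w:G\to\{\pm1\}$ is the orientation character. We use the standard tools of group homology \cite{Br}, in particular Shapiro's Lemma and the Lyndon-Hochschild-Serre spectral sequence (LHSSS), and some textbook group theory \cite{Ro}. Beyond these we quote the following.

\begin{enumerate}
\item[(A)] \emph{Ends} \cite{DD}. Let $G$ be finitely generated and infinite. It has one end if and only if $H^1(G;\Z[G])=0$. It is virtually $\Z$ if $H^1(G;\Q[G])$ has dimension 1. If it is restrained and not virtually $\Z$ then it has one end.

\item[(B)] \emph{$L^2$-Betti numbers} \cite{Lu}. The $L^2$-Betti numbers of a closed manifold $M$ with group $\pi$ satisfy Poincar\'e duality and have alternating sum $\chi(M)$. The $i$th is 0 exactly when the reduced $L^2$-homology of $\widetilde M$ vanishes in degree $i$. The zeroth is 0 if $\pi$ is infinite. The first, $\beta_1^{(2)}(\pi)$, depends only on $\pi$, is at most the number of generators of $\pi$, and is multiplied by the index on passing to a subgroup of finite index. It is 0 if $\pi$ has an infinite amenable normal subgroup \cite{CG86}.

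\item[(C)] \emph{Bieri-Strebel} \cite{BS78}. If $G$ is $FP_2$ and $t$ generates $G/N\cong\Z$ then $G$ is an HNN extension with stable letter $t$, whose base and associated subgroups are finitely generated subgroups of $N$.

\item[(D)] \emph{Rigidity} (\cite[Theorem 2.16]{FJ}; see also \cite[\S11.5]{FQ}). A homotopy equivalence between closed aspherical 4-manifolds with virtually poly-$Z$ fundamental group is homotopic to a homeomorphism.

\item[(E)] \emph{Realization} \cite{AJ76}. The fundamental groups of closed $n$-dimensional infrasolvmanifolds are exactly the torsion-free virtually poly-$Z$ groups of Hirsch length $n$. If $n>0$ such manifolds have Euler characteristic 0. This is needed only for Corollary 8.1.
\end{enumerate}

\section{Asphericity}

The first lemma goes back to Robinson \cite{Ro75}. The idea of the second is due to Eckmann \cite{Ec94}, and it is a case of \cite[Theorem 3.5]{Hi}.

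\begin{lemma}
Let $N$ be a normal subgroup of $\pi$ which is the union of an increasing sequence of $FP_r$ subgroups $N_k$. If $H^i(N_k;\Z[N_k])=0$ for all $k$ and all $i\leq r$ then $H^i(\pi;\Z[\pi])=0$ for $i\leq r$.
\end{lemma}

\begin{proof}
Let $i\leq r$. Since $H^i(N_k;-)$ commutes with direct sums and $\Z[\pi]$ is free over $\Z[N_k]$, we have $H^i(N_k;\Z[\pi])=0$. The Milnor $\varprojlim^1$ sequence gives $H^i(N;\Z[\pi])=0$, and the LHSSS finishes the proof.
\end{proof}

\begin{lemma}
Let $M$ be a closed $4$-manifold with fundamental group $\pi$. If $\chi(M)=0$, $\beta_1^{(2)}(\pi)=0$ and $H^i(\pi;\Z[\pi])=0$ for $i\leq2$ then $M$ is aspherical.
\end{lemma}

\begin{proof}
Replace $M$ by a homotopy equivalent finite complex, and let $C_*$ be the cellular chain complex of $\widetilde M$. The group $\pi$ is infinite, since $H^0(\pi;\Z[\pi])=0$. By (B) the $L^2$-Betti numbers vanish in degrees 0, 1, 3 and 4, and hence also in degree 2. Thus every 2-cycle in $\widetilde M$ is an $\ell^2$-limit of boundaries.

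Let $f:C_2\to\Z[\pi]$ be a cocycle. The coefficient of each $g\in\pi$ in $f$ is a finitely supported cocycle on $\widetilde M$. It is therefore $\ell^2$-continuous, and so kills all 2-cycles. Hence $f$ is also a cocycle for a free resolution of $\Z$ extending $C_2\to C_1\to C_0$. As $H^2(\pi;\Z[\pi])=0$, it is a coboundary. Thus $H^2(M;\Z[\pi])=0$, while $H^i(M;\Z[\pi])=H^i(\pi;\Z[\pi])=0$ for $i\leq1$. By Poincar\'e duality $H_j(\widetilde M;\Z)=0$ for $j\geq2$, and so $\widetilde M$ is contractible.
\end{proof}

\section{Homology in the degree of the Hirsch length}

We need only a weak structure theorem for elementary amenable groups. Sharper versions are due to Hillman and Linnell \cite{HL92} and to Wehrfritz \cite{We95}, who gave a short proof. The use of virtually abelian quotients below is taken from \cite{HL92}. Passing to a verbal subgroup removes the need for any limiting argument.

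\begin{lemma}
\begin{enumerate}
\item Suppose that every finitely generated subgroup $F$ of $G$ is in $\cS$ and has $h(F)\leq n$. Then $G$ has a finite series of characteristic subgroups in which each factor is locally finite or torsion-free abelian of finite rank. In particular, $G$ is in $\cS$.
\item An elementary amenable group is in $\cS$ unless it has subgroups in $\cS$ with $h$ arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be an infinite finitely generated group in $\cS$. As we descend a series for $F$, the terms have finite index and are finitely generated until we reach an infinite cyclic factor, and we must reach one. Thus $F$ has a normal subgroup $F_0$ of finite index with infinite abelianization, and $h(F)>0$. This proves (1) when $n=0$.

Let $n>0$ and $m=|GL(n,\mathbb{F}_3)|$. By Minkowski's lemma, the order of a finite subgroup of $GL(r,\Z)$ divides $m$ if $r\leq n$. For any group $H$ let $H^m$ be the subgroup generated by the $m$th powers, and let $V(H)=[H^m,H^m]$.

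We claim that $h(V(F))\leq n-1$ for each finitely generated $F\leq G$. We may assume that $F$ is infinite. Take $F_0$ as above, and let $K$ be the preimage in $F_0$ of the torsion subgroup of $F_0/[F_0,F_0]$. Then $K$ is normal in $F$ and $F_0/K\cong\Z^r$, where $1\leq r\leq n$. Since $F$ acts on $F_0/K$ through a finite group, $F^m$ acts trivially. Hence the image of $F^m$ in $F/K$ has centre of finite index, and so has finite commutator subgroup, by Schur's theorem \cite[10.1.4]{Ro}. Therefore $h(V(F))\leq h(K)\leq n-1$.

Each finitely generated subgroup of $V(G)$ lies in some such $V(F)$, so $V(G)$ has a series of the required kind, by induction on $n$. The group $G^m/V(G)$ is abelian of finite torsion-free rank, and we refine the series by its torsion subgroup. The group $G/G^m$ has finite exponent, and so is locally finite, by the first paragraph. Finally, a torsion-free abelian group of rank $r$ is in $\cS$, for it has a subgroup $\Z^r$ with locally finite quotient. This proves (1).

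The alternative in (2) holds for $\Z$ and for finite groups. It passes to extensions, because $\cS$ is closed under extensions and $h$ is additive. It passes to directed unions by (1).
\end{proof}

That the Hirsch length is detected by rational homology was shown by Stammbach for solvable groups \cite{St70}. (See \cite{KM20} for elementary amenable groups and general coefficient rings.) We need the coefficient module to be one-dimensional, and to be defined on a larger group.

\begin{lemma}
Let $G$ be in $\cS$, and let $h=h(G)$.
\begin{enumerate}
\item If $L$ is a one-dimensional $\Q[G]$-module then $\dim H_i(G;L)\leq\binom{h}{i}$ for all $i$.
\item If $G$ is normal in $\Gamma$ then there is a one-dimensional $\Q[\Gamma]$-module $L$ such that $H_h(G;L)$ has dimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We induct on the length of a series for $G$. Let $K$ be the term below $G$. If $G/K$ is locally finite then $H_i(G;L)=H_0(G/K;H_i(K;L))$ is a quotient of $H_i(K;L)$. If $G/K\cong\Z$ then $\dim H_i(G;L)\leq\dim H_i(K;L)+\dim H_{i-1}(K;L)$, by the Wang sequence.

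(2) Let $1=G_0\leq\dots\leq G_s=G$ be a series as in Lemma 3. Its terms are normal in $\Gamma$. Let $A_j=G_j/G_{j-1}$, $r_j=h(A_j)$ and $D_j=H_{r_j}(A_j;\Q)$. Then $D_j$ is $\Q$ if $A_j$ is locally finite, and is $\bigwedge^{r_j}(A_j\otimes\Q)$ otherwise. In either case it is a one-dimensional $\Q[\Gamma]$-module on which $G_j$ acts trivially, and $A_j$ has homological dimension at most $r_j$ over $\Q$.

Let $L_j$ be the dual of $D_{j+1}\otimes\dots\otimes D_s$ (so $L_s=\Q$), and let $L=L_0$. We claim that $H_{h(G_j)}(G_j;L)\cong L_j$ as $\Q[\Gamma]$-modules. This is clear if $j=0$. Suppose that it holds for $j-1$. By (1), $H_i(G_{j-1};L)=0$ for $i>h(G_{j-1})$. Since $G_j$ acts trivially on $L_{j-1}$, the top corner of the LHSSS gives
\[
H_{h(G_j)}(G_j;L)\cong H_{r_j}(A_j;L_{j-1})\cong D_j\otimes L_{j-1}\cong L_j.
\]
The case $j=s$ is the assertion.
\end{proof}

The next lemma takes the place of Bieri's theorem on solvable $PD_n$-groups \cite[Theorem 9.23]{Bi}. It assumes neither solvability nor duality. We write $h.d.G$ for the homological dimension of $G$ over $\Z$.

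\begin{lemma}
Let $G$ be in $\cS$, and let $h=h(G)$. If $h.d.G<\infty$ and $H_h(G;\Z)\cong\Z$ then $G$ is virtually poly-$Z$.
\end{lemma}

\begin{proof}
We show first that $h.d.H\leq h(H)$ for each $H\leq G$, by induction along a series for $H$. An infinite cyclic factor raises the homological dimension by at most 1. Since homology commutes with directed unions, it remains to see that a finite extension $K\leq K_1$ within $G$ does not raise it. Let $d=h.d.K_1$, which is finite. Then $H_d(K_1;-)$ is left exact, and each $K_1$-module $W$ embeds in the module induced from its restriction to $K$. Hence $H_d(K_1;W)$ embeds in $H_d(K;W)$, and so $d\leq h.d.K$.

Thus $H_{h(H)}(H;-)$ is left exact. If $W$ is an $H$-module which is torsion-free as an abelian group, it follows that
\begin{equation*}
H_{h(H)}(H;W)\ \text{ embeds in }\ H_{h(H)}(H;W\otimes\Q).\tag{$*$}
\end{equation*}
In particular, $H_{h(H)}(H;\Z)$ is isomorphic to a subgroup of $\Q$, by Lemma 4(1).

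Let $K$ be the term below $G$ in a series. By induction on the length of the series, it suffices to show that $H_{h(K)}(K;\Z)\cong\Z$ and that $G/K$ is infinite cyclic or finite.

If $G/K\cong\Z$ then the Wang sequence identifies $H_h(G;\Z)$ with the subgroup of $H_{h-1}(K;\Z)$ fixed by $G/K$. An automorphism of a subgroup of $\Q$ which fixes a nonzero element is the identity. Therefore $H_{h-1}(K;\Z)\cong\Z$.

Suppose that $G/K$ is locally finite, and let $H/K$ be a finite subgroup. The maps $H_h(K;\Q)\to H_h(H;\Q)\to H_h(G;\Q)=\Q$ are onto, and so are isomorphisms, by Lemma 4(1). By $(*)$ we obtain inclusions of infinite cyclic groups
\[
H_h(K;\Z)\leq H_h(H;\Z)\leq H_h(G;\Z).
\]
The transfer $\tau:H_h(H;\Z)\to H_h(K;\Z)=H_h(H;\Z[H/K])$ is induced by the norm map $\Z\to\Z[H/K]$, which has torsion-free cokernel $W$. The cokernel of $\tau$ embeds in $H_h(H;W)$, and so is torsion-free, by $(*)$. Since $\tau$ followed by the inclusion is multiplication by $[H:K]$, we have $\tau\neq0$. Hence $\tau$ is onto, and $H_h(K;\Z)$ has index exactly $[H:K]$ in $H_h(H;\Z)$. Thus the orders of the finite subgroups of $G/K$ are bounded by the index of $H_h(K;\Z)$ in $H_h(G;\Z)$, and so $G/K$ is finite.
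\end{proof}

\begin{theorem}
Let $G$ be a $PD_n$-group with an elementary amenable normal subgroup $\rho$ such that $h(\rho)\geq n-1$. Then $G$ is virtually poly-$Z$ and $h(G)=n$.
\end{theorem}

\begin{proof}
After passing to a subgroup of index at most 2, we may assume that $G$ is orientable. Every subgroup of $G$ which is in $\cS$ has $h\leq n$, by Lemma 4(2). Hence $\rho$ is in $\cS$, by Lemma 3(2), and $h=h(\rho)$ is $n-1$ or $n$.

Suppose that $\bar G=G/\rho$ is infinite. By Lemma 4(2) there is a one-dimensional $\Q[G]$-module $L$ with $H_h(\rho;L)\cong\Q$. The module $W=L\otimes\Q[\bar G]$, with the diagonal action, is induced from the restriction of $L$ to $\rho$. Duality and Shapiro's Lemma give
\[
H^{n-h}(G;W)\cong H_h(G;W)\cong H_h(\rho;L)\cong\Q.
\]
Now $H^0(G;W)=0$, since $\bar G$ is infinite. Hence $h=n-1$ and $H^1(G;W)\cong\Q$. Consider the exact sequence
\[
0\to H^1(\bar G;W^\rho)\to H^1(G;W)\to H^1(\rho;W)^{\bar G}.
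\]
As $\rho$ acts trivially on $\Q[\bar G]$, the last term is $Hom_{\Q[\bar G]}(H_1(\rho;L^*),\Q[\bar G])$, where $L^*$ is the dual of $L$. This is 0, since $H_1(\rho;L^*)$ is finite-dimensional, by Lemma 4(1), and $\Q[\bar G]$ has no nonzero finite-dimensional submodule. Therefore $H^1(\bar G;W^\rho)\cong\Q$. In particular $W^\rho\neq0$, so $\rho$ acts trivially on $L$ and $W^\rho=W\cong\Q[\bar G]$. By (A), $\bar G$ is virtually $\Z$.

Thus $G$ is in $\cS$, whether $\bar G$ is finite or infinite. Since $H_n(G;\Z)\cong\Z$ we have $h(G)\geq n$, by Lemma 4(1). Hence $h(G)=n$, and Lemma 5 applies.
\end{proof}

The bound $n-1$ cannot be lowered, as is shown by the product of $\Z^{n-2}$ with the group of a closed hyperbolic surface.

\section{Ascending HNN extensions}

Part (1) of the next lemma is L\"uck's argument for mapping tori \cite{Lu}. The Mayer-Vietoris calculation behind the other parts is that of Brown and Geoghegan \cite{BG85}, which is also the source for the corresponding step in \cite{Hi}. We give it in a form which can be iterated.

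\begin{lemma}
Let $G$ be a finitely generated restrained group whose finitely generated subgroups are all $FP_3$, and let $N$ be a normal subgroup with $G/N\cong\Z$. Then
\begin{enumerate}
\item $\beta_1^{(2)}(G)=0$;
\item if some finitely generated subgroup of $N$ is not virtually cyclic then $H^i(G;\Z[G])=0$ for $i\leq2$;
\item if $G$ is a $PD_n$-group and $2\leq n\leq4$ then $N$ is a $PD_{n-1}$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ as an HNN extension with finitely generated base $B\leq N$, as in (C). If both associated subgroups were proper in $B$ then $G$ would contain $F(2)$, by Britton's Lemma. Hence, after inverting the stable letter $t$ if necessary, the associated subgroups are $B$ and $tBt^{-1}\leq B$. Thus $N=\bigcup_{k\geq0}t^{-k}Bt^k$.

The subgroup $\langle B,t^k\rangle$ contains $N$ and so has index $k$, and the number of its generators is bounded independently of $k$. Hence $k\beta_1^{(2)}(G)$ is bounded, by (B). This proves (1).

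If $X$ is a union of cosets $Bg$, let $E^i(X)=H^i(B;\Z[X])$. This is a direct summand of the right $\Z[G]$-module $E^i=E^i(G)$, and disjoint sets give summands with trivial intersection. The Mayer-Vietoris sequence of the HNN extension is
\[
\dots\to H^i(G;\Z[G])\to E^i\xrightarrow{\ 1-\theta\ }E^i\to H^{i+1}(G;\Z[G])\to\dots,
\]
where $\theta$ is induced by the maps $b\mapsto tbt^{-1}$ on $B$ and $x\mapsto t^{-1}x$ on $\Z[G]$. We have
\[
\theta E^i(X)\leq E^i(t^{-1}X)\quad\text{and}\quad E^i(X)g=E^i(Xg).
\]
Let $i\leq3$. Since $B$ is $FP_3$, the module $E^i$ is the direct sum of the $E^i(Bg)$ over the cosets of $B$. In particular, it is graded by the summands $E^i(t^jN)$, and $\theta$ lowers the degree $j$ by 1. Comparing homogeneous components shows that $1-\theta$ is injective, and that if $y\in E^i(N)$ is in the image of $1-\theta$ then $\theta^ky=0$ for some $k$.

In case (2) the group $B$ is not virtually cyclic, and so has one end, by (A). Then $E^0=E^1=0$, and (2) follows from the injectivity of $1-\theta$ on $E^2$.

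Suppose now that $G$ is a $PD_n$-group, with $2\leq n\leq4$. If $A$ is any $N$-module then $t$ acts on the coinduced $G$-module $\widehat A\cong\prod_{j\in\Z}A$ as the shift. Hence $t-1$ and $t+1$ are onto, and
\[
H^n(N;A)\cong H^n(G;\widehat A)\cong H_0(G;\Z^w\otimes\widehat A)=0.
\]
Thus $N$ has cohomological dimension less than $n$, and so $E^n=0$. Therefore $H^{i+1}(G;\Z[G])$ is the cokernel of $1-\theta$ on $E^i$, for all $i\leq n-1$.

When $i=n-1$ this cokernel is infinite cyclic. Since $E^{n-1}(B)$ generates $E^{n-1}$ as a module, some $x\in E^{n-1}(B)$ has nonzero image in the cokernel. Each $\theta^kx$ has the same image, and so is nonzero. Let $g\in N$. Then $g$ acts on the cokernel by a sign $\varepsilon$, so $xg-\varepsilon x\in E^{n-1}(N)$ is in the image of $1-\theta$. Hence $\theta^k(xg)=\varepsilon\theta^kx\neq0$ for some $k$. This element lies both in $E^{n-1}(t^{-k}Bg)$ and in $E^{n-1}(t^{-k}B)$. Therefore $t^{-k}Bg$ meets $t^{-k}B$, and so $g\in B$.

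Thus $N=B$. This group is $FP_3$ and has cohomological dimension at most 3, and so is of type $FP$. Moreover $\theta$ now maps each $E^i(t^jN)$ isomorphically onto $E^i(t^{j-1}N)$. Hence $H^{i+1}(G;\Z[G])\cong E^i(N)=H^i(N;\Z[N])$ for $i\leq n-1$, which proves (3).
\end{proof}

\section{The characterization}

\begin{theorem}[{Hillman \cite[Theorem 8.1]{Hi}}]
Suppose that $M$ is a closed $4$-manifold with $\chi(M)=0$, and let $\pi=\pi_1(M)$. Then each of the following implies the others:
\begin{enumerate}
\item $\pi$ is a torsion-free virtually poly-$Z$ group of Hirsch length $4$;
\item $\sqrt\pi$ has Hirsch length at least $3$;
\item $H^2(\pi;\Z[\pi])=0$, and some elementary amenable normal subgroup $\rho$ of $\pi$ has Hirsch length at least $3$;
\item $\pi$ is restrained, its finitely generated subgroups are all $FP_3$, and it has a virtually poly-$Z$ quotient $Q$ of Hirsch length at least $3$.
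\end{enumerate}
When they hold $M$ is aspherical, and if $M_1$ is a closed $4$-manifold with $\chi(M_1)=0$ then every isomorphism $\pi\cong\pi_1(M_1)$ is induced by a homeomorphism. In particular, $\pi$ determines $M$ up to homeomorphism, and all automorphisms of $\pi$ are induced by self homeomorphisms of $M$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\sigma$ be a poly-$Z$ normal subgroup of finite index in $\pi$. Its Fitting subgroup $F$ is torsion-free nilpotent, lies in $\sqrt\pi$, and contains its own centralizer in $\sigma$ \cite[5.4.4]{Ro}. If $h(F)\leq2$ then $F\cong\Z^r$ with $r\leq2$, and $\sigma/F$ embeds in the virtually free group $GL(2,\Z)$. Being solvable, $\sigma/F$ is then virtually cyclic. This gives $h(\sigma)\leq3$, a contradiction.

$(2)\Rightarrow(3)$. The group $\rho=\sqrt\pi$ is the union of an increasing sequence of finitely generated nilpotent groups $N_k$ with $h(N_k)\geq3$, and so is elementary amenable. Each $N_k$ is virtually a $PD_{h(N_k)}$-group, so Lemma 1 applies with $r=2$.

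$(3)\Rightarrow(1)$. The group $\rho$ is the union of an increasing sequence of finitely generated subgroups of Hirsch length at least 3. These have one end, by (A), and so $H^i(\pi;\Z[\pi])=0$ for $i\leq1$, by Lemma 1. Since $\rho$ is infinite and amenable $\beta_1^{(2)}(\pi)=0$, by (B). Hence $M$ is aspherical, by Lemma 2. Therefore $\pi$ is torsion-free and is a $PD_4$-group, and Theorem 6 gives (1).

$(1)\Rightarrow(4)$. This is clear, as subgroups of virtually poly-$Z$ groups are virtually poly-$Z$, and so are $FP_\infty$.

$(4)\Rightarrow(1)$. Choose subgroups $Q_0\rhd Q_1\rhd Q_2\rhd Q_3$ of $Q$, with $Q_0$ of finite index and $Q_i/Q_{i+1}\cong\Z$ for $i\leq2$. Let $G_i$ be the preimage of $Q_i$ in $\pi$. Since $Q_1$ is finitely generated and $h(Q_1)\geq2$, the group $G_1$ has a finitely generated subgroup which is not virtually cyclic. By Lemma 2 and parts (1) and (2) of Lemma 7, the finite cover of $M$ with group $G_0$ is aspherical. Hence $\pi$ is torsion-free and $G_0$ is a $PD_4$-group. Three applications of Lemma 7(3) show in turn that $G_1$, $G_2$ and $G_3$ are $PD_3$-, $PD_2$- and $PD_1$-groups. Thus $G_3\cong\Z$, and $G_0$ is poly-$Z$ of Hirsch length 4.

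We have seen that $M$ is aspherical when the conditions hold, and the same applies to $M_1$. An isomorphism of their fundamental groups is therefore induced by a homotopy equivalence, which is homotopic to a homeomorphism, by (D).
\end{proof}

\begin{cor}
A closed $4$-manifold $M$ is homeomorphic to an infrasolvmanifold exactly when $\chi(M)=0$ and $\pi_1(M)$ satisfies one of the conditions of Theorem $8$.
\end{cor}

\begin{proof}
The conditions are necessary, by (E). If they hold then (E) provides a closed 4-dimensional infrasolvmanifold $M_1$ with $\chi(M_1)=0$ and $\pi_1(M_1)\cong\pi_1(M)$, and $M$ is homeomorphic to $M_1$, by the theorem.
\end{proof}

It is asked in \cite{Hi} whether the hypothesis $H^2(\pi;\Z[\pi])=0$ in (3) is redundant. We use it only in Lemma 2, and the arguments above do not decide this question.

\end{document}
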